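\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Sharp quasirandomness for random walks and random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barber and Long showed that the edges used by a random walk of length $\alpha n^2$ on an $\eps$-quasirandom graph are likely to form a quasirandom graph, with a worse parameter. Is the loss necessary? We show that for small $\eps$ it is not: from any starting vertex, the graph is $\eps$-quasirandom with probability $1-e^{-\Omega(n^2)}$. We also give an optimal discrepancy bound for all lengths and densities, and determine exactly how large the maximum degree may be when the walk is indexed by a tree. For dense graphs and trees with $\alpha n^2$ edges the condition is $\Delta=o(n)$, which answers a question of Barber and Long.
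\end{abstract}

\section{Introduction}

Throughout, $G$ is a graph on a set $V$ of $n$ vertices, with $e(G)=\rho\binom n2>0$ edges. For $A,B\subseteq V$ we write $e_G(A,B)$ for the number of adjacent pairs in $A\times B$. We call $G$ \emph{$\eps$-quasirandom} if
\[
 \bigl|e_G(A,B)-\rho|A||B|\bigr|<\eps|A||B|\qquad\text{whenever }|A|,|B|\ge\eps n.
\]
Conditions of this kind go back to Thomason \cite{Th} and to Chung, Graham and Wilson \cite{CGW}.

Let $W_0,W_1,\dots$ be a simple random walk on $G$. Its \emph{trace} $G_m$ is the graph on $V$ formed by the edges used in the first $m$ steps. Answering a question of B\"ottcher, Hladk\'y, Piguet and Taraz, Barber and Long proved the following.

\begin{theorem}[\cite{BL}]\label{thm:BL}
Fix $\alpha,\rho,\eta>0$, and let $\eps$ be small and $n$ large. If $G$ is $\eps$-quasirandom, $|d(W_0)-\rho n|\le\eps n$ and $m=\alpha n^2$, then with probability $1-o_\eps(1)$ the trace $G_m$ is $\eta$-quasirandom and has $(1-e^{-2\alpha/\rho}+o_\eps(1))e(G)$ edges.
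\end{theorem}

Here $o_\eps(1)$ tends to zero with $\eps$, but not with $n$. Barber and Long obtained $\eta=\eps$ and probability $1-o(1)$ when $G$ also has minimum degree at least $C\eps^{1/4}n$. They pointed out that otherwise the walk can be caught in a small, weakly attached clique, so that even $e(G_m)$ need not be concentrated.

Our first result says that such traps affect the density of the trace but not its quasirandomness. It needs no assumption on the degrees or on the starting vertex, and it holds at all times simultaneously.

\begin{theorem}\label{thm:dense}
For every $\eps>0$ there is $c>0$ such that the following holds for large $n$. Let $G$ be $\eps$-quasirandom, and start the walk at any non-isolated vertex. Then, with probability at least $1-e^{-cn^2}$,
\begin{enumerate}
\item[(i)] $G_m$ is $10\eps$-quasirandom for every $m$;
\item[(ii)] $G_m$ is $\eps$-quasirandom for every $m\le e(G)\log\bigl(\rho^2/(10\eps)\bigr)$.
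\end{enumerate}
\end{theorem}

For fixed $\alpha$ and $\rho$, part (ii) covers $m=\alpha n^2$ once $\eps$ is small. Its range is optimal apart from the constant inside the logarithm: we give an example with $\rho$ close to $1/2$ in which the conclusion fails at $m=e(G)\log(6/\eps)$.

For sparse graphs and short walks, errors should be measured relative to the number of edges, as in Chung and Graham \cite{CG}. Put
\[
 \disc(G)=\max_{A,B\subseteq V}\left|\frac{e_G(A,B)}{2e(G)}-\frac{|A||B|}{n^2}\right|.
\]
For fixed $\rho$, an $\eps$-quasirandom graph has $\disc(G)\le\eps/\rho+o(1)$. Conversely, a large graph of discrepancy at most $\eta^3/2$ is $\eta$-quasirandom. In $m$ steps we expect to collect a proportion $p_m=1-e^{-m/e(G)}$ of the edges, so for a subgraph $H$ produced in $m$ steps we define
\[
 \err(H)=\max_{A,B\subseteq V}\frac{|e_H(A,B)-p_m\,e_G(A,B)|}{2p_m\,e(G)}.
\]
This controls both conclusions of Theorem~\ref{thm:BL}, since
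\begin{equation}\label{eq:err}
 \left|\frac{e(H)}{p_m\,e(G)}-1\right|\le\err(H),\qquad \disc(H)\le\disc(G)+2\err(H).
\end{equation}
Let $\pi(v)=d(v)/(2e(G))$ be the stationary distribution.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $C$ such that, for every graph $G$ and every $m\ge1$, the walk started from $\pi$ satisfies
\[
 \E\err(G_m)+\E\disc(G_m)\le C\left(\disc(G)+\sqrt{\frac{n}{\min\{m,e(G)\}}}\right).
\]
\end{theorem}

Thus any superlinear number of steps is enough, at every density. Neither term in the bound on $\E\disc(G_m)$ can be improved.

Barber and Long also extended Theorem~\ref{thm:BL} to random homomorphisms of trees with $\alpha n^2$ edges and maximum degree $\Delta\le c\sqrt{\log n}$. They asked whether it is enough for $\Delta$ to be small compared with $n$. We prove that it is (Theorem~\ref{thm:root}), and then solve the problem for trees with any number $m$ of edges and any density $\rho$ bounded away from $1$ (Theorem~\ref{thm:trees}). Quasirandomness is always inherited if and only if
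\begin{equation}\label{eq:cond}
 \Delta=o(m/n),\qquad \Delta=o(\sqrt m),\qquad \log\Delta\cdot\log(1/\rho)=O(\log m).
\end{equation}

The later work on traces that we know of concerns other properties. Frieze, Krivelevich, Michaeli and Peled \cite{FKMP} proved that a walk of length $(1+\eps)n\log n$ on a sufficiently dense random graph has a Hamiltonian trace, and Chen and Wang \cite{CW} did the same for regular graphs with a large spectral gap. Those graphs mix rapidly, whereas a graph of small discrepancy need not have a spectral gap at all.

In Section~\ref{sec:list} we reduce questions about the trace to questions about numbers of visits. We prove Theorem~\ref{thm:dense} in Section~\ref{sec:dense} and Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}. Both proofs rest on the fact that a walk enters a set about as often as it leaves. This is false for trees, which we treat by other means in Section~\ref{sec:trees}.

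We write $P$ for the transition matrix, $\vol(A)=\sum_{v\in A}d(v)$ and $\partial A=e_G(A,V\setminus A)$. Terms that would involve division by the degree of an isolated vertex are omitted. Taking $B=V$ in the definition of discrepancy gives the first of the following bounds, and the second follows from it:
\begin{equation}\label{eq:pi}
 \left|\pi(A)-\frac{|A|}n\right|\le\disc(G),\qquad
 \left|\frac{e_G(A,B)}{2e(G)}-\pi(A)\pi(B)\right|\le3\disc(G).
\end{equation}

\section{The timed list model}\label{sec:list}

Let $T$ be a rooted tree with $m$ edges. A \emph{random homomorphism} $\phi\colon T\to G$, or tree-indexed random walk \cite{BP}, is built downwards from the image of the root, by sending each vertex to a uniformly random neighbour of the image of its parent. Let $G_T$ be the graph on $V$ formed by the images of the edges. When $T$ is a path rooted at one end, this is $G_m$.

We use the list model of \cite{BL}, with Poisson clocks added. Each non-isolated vertex $v$ has an infinite list $L_v$ of independent uniform neighbours. Whenever we need a neighbour of $v$ we take the first unused entry. Independently, we \emph{stamp} the entries of $L_v$ with the successive points of a Poisson process of rate $d(v)$. The stamps of the entries of $L_v$ equal to $u$ then form a Poisson process of rate $1$, independently for all ordered adjacent pairs $(v,u)$. Let $G(s)$ consist of the edges given by entries with stamp at most $s$. It contains each edge of $G$ independently with probability $1-e^{-2s}$.

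Let $N(v)$ be the number of entries of $L_v$ that are used, so that $\sum_vN(v)=m$. Let $\ell(v)$ be the stamp of the last of them, or $0$ if there is none. The used entries of $L_v$ are exactly those with stamp at most $\ell(v)$.

\begin{lemma}\label{lem:list}
Let $M=\min\{m,e(G)\}$. For every $G$, $T$ and distribution of the image of the root, we have $\err(G_T)\le2$ and
\[
 \E\err(G_T)=O\bigl(\E\|N/m-\pi\|_1+\sqrt{n/M}\bigr),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Since $M/2\le p_me(G)\le M$ and $e(G_T)\le M$, we have $\err(G_T)\le2$. So we may assume that $M\ge n$. Put $\delta=\E\|N/m-\pi\|_1$ and $\nu=m/(2e(G))$.

Each $e_{G(\nu)}(A,B)$ is a sum of independent variables in $[0,2]$, with mean $p_me_G(A,B)$ and variance at most $4M$. By Bernstein's inequality, for $s\ge1$ it deviates from its mean by $s\sqrt{nM}$ with probability at most $2e^{-sn/10}$. There are $4^n$ pairs $(A,B)$, so the largest deviation has expectation $O(\sqrt{nM})$. It remains to show that the number $Z$ of edges in exactly one of $G_T$ and $G(\nu)$ satisfies $\E Z=O(\delta M+\sqrt{nM})$.

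Suppose that $m\le e(G)$. The number of entries of $L_v$ with stamp at most $\nu$ is Poisson with mean $m\pi(v)$. Comparing it with $N(v)$ gives
\[
 \E Z\le\delta m+\sum_v\sqrt{m\pi(v)}\le\delta m+\sqrt{nm}.
\]

Now suppose that $m>e(G)$. Let $D_v(s)$ count the distinct entries of $L_v$ with stamp at most $s$, so that $Z\le\sum_v|D_v(\ell(v))-D_v(\nu)|$. The function $D_v/d(v)$ is the empirical distribution function of $d(v)$ independent exponential variables. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW},
\[
 \E\sup_s|D_v(s)-d(v)(1-e^{-s})|=O\bigl(\sqrt{d(v)}\bigr).
\]
By convexity $|e^{-s}-e^{-\nu}|\le|s-\nu|/\nu$ for $s\ge0$, and so
\[
 \E Z\le\frac1\nu\sum_v\E|d(v)\ell(v)-m\pi(v)|+O(\sqrt{nM}).
\]
The stamps are independent of $N$, so given $N$ the variable $d(v)\ell(v)$ has mean and variance $N(v)$. The last sum is therefore at most $\delta m+\sqrt{nm}$. As $1/\nu=2M/m$, the result follows.
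\end{proof}

\section{Dense graphs}\label{sec:dense}

We first describe the trace of a walk on an arbitrary graph. Outside two sets with small boundary, it is a uniform thinning of $G$, at a rate which may be random.

\begin{lemma}\label{lem:structure}
For every $\beta>0$ there is $c>0$ such that the following holds for large $n$, every $G$ and every starting vertex, with probability at least $1-e^{-cn^2}$. For each $m$ there are $\tau\ge0$ and sets $S^-,S^+$ of size at most $n/2$ such that, with $S=S^-\cup S^+$ and $p=1-e^{-2\tau}$,
\begin{enumerate}
\item[(a)] $\partial S^-\le\beta n^2$ and $\partial S^+\le\beta n^2$;
\item[(b)] $|e_{G_m}(A,B)-p\,e_G(A,B)|\le\beta n^2$ for all $A,B\subseteq V\setminus S$;
\item[(c)] $\tau\vol(V\setminus S)\le m+\beta n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $k\ge\max\{2,5/\beta\}$ and let $\gamma=k^{-2}$. A \emph{grid point} is a multiple of $\gamma$ in $[0,k+1]$. Let $r_s(A,B)$ count the entries of the lists $L_a$, $a\in A$, that lie in $B$ and have stamp at most $s$. This is a Poisson variable with mean $s\,e_G(A,B)$. By Chernoff's inequality and a union bound, with probability at least $1-e^{-cn^2}$ we have
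\begin{align*}
 |r_s(A,B)-s\,e_G(A,B)|&\le k^{-3}n^2,\\
 |e_{G(s)}(A,B)-(1-e^{-2s})e_G(A,B)|&\le k^{-3}n^2
\end{align*}
for all $A,B$ and all grid points $s$. Assume this event, which does not depend on $m$, and fix $m$.

For a grid point $s<k+1$, partition $V$ into
\[
 U_s=\{\ell<s\},\qquad Y_s=\{s\le\ell<s+\gamma\},\qquad Z_s=\{\ell\ge s+\gamma\}.
\]
The walk leaves $U_s$ at most $r_s(U_s,Y_s\cup Z_s)$ times, and enters it at least $r_s(Y_s,U_s)+r_{s+\gamma}(Z_s,U_s)$ times. The numbers of entrances and exits differ by at most one, so
\[
 \gamma\,e_G(U_s,Z_s)\le3k^{-3}n^2+1.
\]
Call $s$ \emph{thin} if $|Y_s|\le n/k$. For thin $s$ we obtain $\partial U_s\le5n^2/k$. The sets $Y_s$ are disjoint, so any $k$ consecutive grid points include a thin one.

Let $\tau$ be the largest grid point in $[0,k]$ with $|U_\tau|\le n/2$; it exists as $U_0=\emptyset$. If $\tau\ge1/k$, choose a thin $s^-\in[\tau-1/k,\tau]$, and otherwise put $s^-=0$. If $\tau<k$, choose a thin $s^+\in(\tau,\tau+1/k]$, and otherwise put $s^+=\infty$. The sets $S^-=\{\ell<s^-\}$ and $S^+=\{\ell\ge s^+\}$ have size at most $n/2$ and satisfy (a).

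On $V\setminus S$ we have $G(s^-)\subseteq G_m\subseteq G(s^+)$, where $G(\infty)=G$. Since $|e^{-2s^\pm}-e^{-2\tau}|\le2/k$, this gives (b). Finally, (c) follows from
\[
 m\ge r_{s^-}(V\setminus S,V)\ge(\tau-1/k)\vol(V\setminus S)-k^{-3}n^2.\qedhere
\]
\end{proof}

In a quasirandom graph the set $S$ spans very few edges. Thinning reduces the error in the rest of the graph from $\eps$ to $p\eps$, and this leaves room for them.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Write $H=G_m$ and let $\rho_H$ be its density. If $\rho<9\eps$, then (ii) is vacuous, and (i) holds because $e_H(A,B)$ and $\rho_H|A||B|$ both lie in $[0,10\eps|A||B|)$ when $|A|,|B|\ge\eps n$. So assume that $\rho\ge9\eps$, and apply Lemma~\ref{lem:structure}. In this proof $o(1)$ denotes a quantity that can be made as small as we like by taking $\beta$ small and $n$ large in terms of $\eps$ alone.

A set of size between $\eps n$ and $n/2$ has boundary at least $4\eps^2n^2$. So (a) gives $|S|=\sigma n$ with $\sigma<2\eps$, and $\partial S=o(n^2)$. Take $A_0\subseteq V\setminus S$ of size $\lceil\eps n\rceil$. Up to $o(n^2)$, the sets $A_0\cup S$ and $A_0$ send the same number of edges to $V\setminus S$. Hence $(\rho-\eps)(\eps+\sigma)\le(\rho+\eps)\eps+o(1)$, that is,
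\[
 \sigma\le\frac{2\eps^2}{\rho-\eps}+o(1).
\]
In particular $\sigma\le\eps/4+o(1)$ and $(\rho+\eps)\sigma\le5\eps^2/2+o(1)$. We have $e_G(S,S)\le\sigma^2n^2$, and also
\begin{align*}
 e_G(S,S)&\le e_G(A_0\cup S,A_0\cup S)-e_G(A_0,A_0)\\
 &\le\bigl(2\eps^3+(\rho+\eps)\sigma(2\eps+\sigma)+o(1)\bigr)n^2\le8\eps^3n^2.
\end{align*}
Thus $\kappa=e_G(S,S)/(\eps n)^2$ satisfies $\kappa\le\min\{8\eps,\,6\eps^2/\rho^2\}$.

By (a) and (b), for all $A,B\subseteq V$,
\[
 e_H(A,B)=p\,e_G(A,B)+\sum_{(a,b)}\bigl(\one[ab\in E(H)]-p\bigr)\one_{A\times B}(a,b)+o(n^2),
\]
where the sum is over the $e_G(S,S)$ ordered adjacent pairs in $S$. Subtract $|A||B|/n^2$ times the same identity for $A=B=V$. Each term of the resulting sum has absolute value at most $1$. So for $|A|,|B|\ge\eps n$,
\begin{equation}\label{eq:main}
 \bigl|e_H(A,B)-\rho_H|A||B|\bigr|\le(p\eps+\kappa+o(1))|A||B|.
\end{equation}
As $\kappa\le8\eps$, this proves (i).

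By (c), $2\tau(1-\pi(S))\le m/e(G)+o(1)$. By convexity, $e^{-2\tau(1-\pi(S))}\le e^{-2\tau}+\pi(S)$. Also $\pi(S)\le8\eps^3/\rho+o(1)\le\eps/\rho^2$. For $m$ as in (ii) we deduce that
\[
 1-p\ge e^{-m/e(G)}-\pi(S)-o(1)\ge9\eps/\rho^2-o(1).
\]
Hence $p\eps+\kappa\le\eps-3\eps^2/\rho^2+o(1)$, and \eqref{eq:main} proves (ii).
\end{proof}

We now check that the range in (ii) is sharp. Fix a small $\eps$, and take the disjoint union of a clique $S$ on $\lfloor\eps^2n/2\rfloor$ vertices and a typical random graph of density $1/2$ on the other vertices. This graph is $\eps$-quasirandom. Delete edges one at a time inside a fixed set of $\lceil\eps n\rceil$ vertices outside $S$, stopping just before $\eps$-quasirandomness is lost, and call the result $G$.

Throughout, the density is $1/2+O(\eps^2)$ and no pair of sets of size at least $\eps n$ has density above $1/2+O(\eps^2)$. So it is the lower bound that stops the process, and the least density of such a pair $(A,B)$ in $G$ is $\rho-\eps+o(1)$. By averaging, it is attained with $|A|=|B|=\lceil\eps n\rceil$. If $A$ missed a vertex of $S$, minimality would force every vertex of $A$ to have at most $|S|$ neighbours in $B$, which is too few. By symmetry, $S\subseteq A\cap B$. Once the edges of $S$ are removed, the density of $(A,B)$ therefore falls short of the overall density by
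\[
 \eps+\eps^2/4-\eps^4/4+o(1)\ge\eps+\eps^2/5.
\]
Run the walk for $m=\lceil e(G)\log(6/\eps)\rceil$ steps from outside $S$. Its component is $O(\eps)$-quasirandom with minimum degree at least $n/3$, so with high probability the numbers of visits are asymptotically proportional to the degrees \cite[Section~3]{BL}. By Lemma~\ref{lem:list}, applied to this component, the shortfall in $G_m$ is with high probability at least $(1-\eps/6)(\eps+\eps^2/5)-o(1)>\eps$.

\section{General density}\label{sec:sparse}

Put $t(v)=N(v)/d(v)$. The next lemma shows that, on any graph, $t$ changes little along a typical edge. The idea of comparing visits to two vertices through their effective resistance appears in the work of Kahn, Kim, Lov\'asz and Vu \cite{KKLV} on blanket times.

We use two standard facts about the effective resistances $R_{uv}$ of a connected $n$-vertex graph (see \cite{LP}). A walk from $u$ reaches $v$ before returning to $u$ with probability $1/(d(u)R_{uv})$; and $\sum_{uv\in E(G)}R_{uv}=n-1$, which is Foster's theorem.

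\begin{lemma}\label{lem:gradient}
For a walk of length $m$ on any graph, from any initial distribution,
\[
 \E\sum_{uv\in E(G)}|t(u)-t(v)|\le n+\sqrt{nm}.
\]
\end{lemma}

\begin{proof}
By conditioning on $W_0$ we may assume that $G$ is connected. Fix an edge $uv$, and let $Y_0,Y_1,\dots$ be the positions of the infinite walk at its successive visits to $\{u,v\}$. Put
\[
 \xi_j=R_{uv}\bigl(\one[Y_{j+1}=u]-\one[Y_j=u]\bigr)+\frac{\one[Y_j=u]}{d(u)}-\frac{\one[Y_j=v]}{d(v)}.
\]
Given the walk up to visit $j$, this has mean $0$ and variance at most $R_{uv}/d(Y_j)$. Let $J=N(u)+N(v)\le m$. The event $j<J$ says that visit $j$ occurs before time $m$, so it is determined by the same information. Hence
\[
 \E\Bigl(\sum_{j<J}\xi_j\Bigr)^2\le R_{uv}\,\E(t(u)+t(v)).
\]
The sum $\sum_{j<J}\xi_j$ differs from $t(u)-t(v)$ by at most $R_{uv}$, so
\[
 \E|t(u)-t(v)|\le R_{uv}+\sqrt{R_{uv}\,\E(t(u)+t(v))}.
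\]
Now sum over the edges, using Cauchy--Schwarz, Foster's theorem and the identity $\sum_{uv\in E(G)}(t(u)+t(v))=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\eps=\disc(G)$. The left-hand side is bounded, so we may assume that $\eps\le1/100$ and $m\ge n$. We first trim $G$ to an expander in the usual way. Choose $X$ to minimise $\partial X-\vol(X)/8$ subject to $\pi(X)\le3/4$. By \eqref{eq:pi} and comparison with the empty set,
\[
 \frac{\pi(X)}4-3\eps\le\frac{\partial X}{2e(G)}\le\frac{\pi(X)}8,
\]
so $\pi(X)\le24\eps\le1/4$. Let $V'=V\setminus X$. If $U\subseteq V'$ and $\vol(U)\le\vol(V')/2$, then $\pi(X\cup U)\le3/4$, and minimality gives
\[
 e_G(U,V'\setminus U)\ge\partial(X\cup U)-\partial X\ge\vol(U)/8.
\]

Let $\tau$ be a median of $t$ on $V'$, with vertices weighted by degree. Apply the last inequality to $V'\cap\{t>s\}$ for $s>\tau$ and to $V'\cap\{t<s\}$ for $s<\tau$. Integrating over $s$ gives
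\[
 \sum_{v\in V'}|N(v)-\tau d(v)|\le8\sum_{uv\in E(G)}|t(u)-t(v)|.
\]
Since $\tau\vol(V')/2\le m$, we have $\tau\vol(X)\le3m\pi(X)$. The set $X$ is not random and the walk is stationary, so $\E\sum_{v\in X}N(v)=m\pi(X)$. Lemma~\ref{lem:gradient} now yields
\[
 \E\|N-\tau d\|_1\le16\sqrt{nm}+96\eps m.
\]
Finally $\|\tau d-m\pi\|_1=|2\tau e(G)-m|\le\|N-\tau d\|_1$. Thus $\E\|N/m-\pi\|_1=O(\eps+\sqrt{n/m})$, and we finish with Lemma~\ref{lem:list} and \eqref{eq:err}.
\end{proof}

Both terms are needed. Erd\H os, Goldberg, Pach and Spencer \cite{EGPS} showed that every $n$-vertex graph with $k$ edges, $n<k<n(n-1)/4$, has discrepancy $\Omega(\sqrt{n/k})$ in our normalisation, and the trace has at most $\min\{m,e(G)\}$ edges. For the other term, let $G$ consist of $\eps n$ isolated vertices and a graph of discrepancy at most $\eps$. Then $\disc(G)=O(\eps)$, and every trace has discrepancy at least $\eps$.

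\section{Trees}\label{sec:trees}

Let $w(x)$ be the number of children of $x\in V(T)$, and let $\delta_v$ be the point mass at $v$, written as a row vector. Then
\[
 N=\sum_xw(x)\delta_{\phi(x)},\qquad\sum_xw(x)=m.
\]
In this section $\eps=\disc(G)$, and $\bar d=\rho(n-1)\ge\rho n/2$ is the average degree. Call a vertex \emph{light} if its degree is less than $\bar d/2$. The set $\Lambda$ of light vertices has $\pi(\Lambda)\le|\Lambda|/(2n)$, so \eqref{eq:pi} gives
\begin{equation}\label{eq:light}
 |\Lambda|\le2\eps n,\qquad\pi(\Lambda)\le\eps.
\end{equation}
We begin with the question of Barber and Long. As they observed, a walk on a dense quasirandom graph is nearly mixed after two steps. We combine this with a martingale for each of the two steps.

\begin{theorem}\label{thm:root}
Let $T$ have $m$ edges and maximum degree at most $\Delta$, and map its root to any vertex of $G$ that is not light. Then, with an absolute implied constant,
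\[
 \E\err(G_T)=O\left(\frac{\disc(G)}\rho+\sqrt{\frac{n\Delta}m}+\frac\Delta{\sqrt{\rho m}}+\frac1{\sqrt{\rho n}}\right).
\]
\end{theorem}

\begin{proof}
Let $u$ be a vertex that is not light, with neighbourhood $\Gamma$. For $B\subseteq V$,
\[
 (\delta_uP^2)(B)=\frac1{d(u)}\sum_{v\in\Gamma}\frac{e_G(\{v\},B)}{d(v)}.
\]
Replacing each $d(v)$ by $\bar d$ changes the sum by at most $\sum_v|d(v)-\bar d|/\bar d\le2\eps n$. The new sum is $e_G(\Gamma,B)/\bar d$, which is within $\eps n$ of $d(u)|B|/n$. With \eqref{eq:pi} this gives
\begin{equation}\label{eq:two}
 \|\delta_uP^i-\pi\|_1=O(\eps/\rho)
\end{equation}
for $i=2$, and hence for all $i\ge2$. It follows that each $\phi(x)$ is light with probability $O(\eps/\rho)$: at depth $1$ use the first part of \eqref{eq:light}, and at greater depths use the second part and \eqref{eq:two}.

Write $x'$ for the parent of $x$, and put $\xi_x=\delta_{\phi(x)}-\delta_{\phi(x')}P$. In the order of embedding these are martingale differences. For $x$ of depth at least $2$,
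\[
 \delta_{\phi(x)}-\pi=\xi_x+\xi_{x'}P+(\delta_{\phi(x'')}P^2-\pi).
\]
Multiply by $w(x)$ and sum over these $x$. We bound the expected $\ell^1$ norms of the three resulting sums.

The third contributes $O(m\eps/\rho)$, by \eqref{eq:two} and the bound on the probability that $\phi(x'')$ is light. For the first, orthogonality gives
\[
 \E\Bigl\|\sum_xw(x)\xi_x\Bigr\|_2^2\le\sum_xw(x)^2\le m\Delta,
\]
so it contributes at most $\sqrt{nm\Delta}$.

The second sum is $\sum_yg(y)\xi_yP$, where $y$ runs over the non-root vertices and $g(y)\le\Delta^2$ is the number of grandchildren of $y$. Note that $\sum_yg(y)\le m$. Write $P=P_0+P_1$, where $P_1$ retains the rows of the light vertices and $P_0$ the others. Then
\[
 \E\|\xi_yP_1\|_1\le2\Prob(\phi(y)\in\Lambda),\qquad
 \E\|\xi_yP_0\|_2^2\le\E\|\delta_{\phi(y)}P_0\|_2^2\le2/\bar d.
\]
By orthogonality of the $\xi_yP_0$, this sum contributes $O(m\eps/\rho+\Delta\sqrt{m/\rho})$.

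The vertices of depth at most $1$ have total weight at most $\min\{m,\Delta^2\}\le\Delta\sqrt m$. Adding these bounds and applying Lemma~\ref{lem:list} completes the proof.
\end{proof}

If $\alpha$ and $\rho$ are fixed, $G$ is $\gamma$-quasirandom, $m=\alpha n^2$ and $\Delta\le cn$, then the bound is $O(\gamma/\rho^2+\sqrt{c/\alpha}+c/\sqrt{\alpha\rho})+o(1)$. By \eqref{eq:err} and Markov's inequality, all of Theorem~\ref{thm:BL}, including the number of edges, extends to trees whose maximum degree is a small multiple of $n$.

In a sparse graph the number of steps needed to mix may be unbounded, and the depth of the tree starts to matter. The full answer is as follows.

\begin{theorem}\label{thm:trees}
Let $\rho$, $m$ and $\Delta$ be functions of $n$ with $2\le\Delta\le m$, $\rho n\to\infty$ and $\limsup\rho<1$. The following are equivalent.
\begin{enumerate}
\item[(A)] For all graphs $G=G(n)$ with $n$ vertices, density $(1+o(1))\rho$ and discrepancy $o(1)$, and all trees $T=T(n)$ with $m$ edges and maximum degree at most $\Delta$, mapping the root according to $\pi$ gives $\disc(G_T)\to0$ in probability.
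\item[(B)] The three conditions \eqref{eq:cond} hold.
\end{enumerate}
When they hold, we also have $\E\err(G_T)\to0$.
\end{theorem}

For example, when $m$ is proportional to $e(G)$, the condition is $\Delta=o(n)$ for constant $\rho$, but $\Delta=O(1)$ for $\rho=n^{-c}$ with $0<c<1$.

We will use the second moment method, sorting pairs of vertices of $T$ by their distances to a common ancestor. This is a standard approach to tree-indexed chains (see, for example, Weibel \cite{We}). The difficulty is that $P$ has no spectral gap. Alon, Coja-Oghlan, H\`an, Kang, R\"odl and Schacht \cite{ACHKRS} used Grothendieck's inequality to show that a gap appears once a few vertices are deleted, and we need the following form of their result.

Operators now act on $L^2(\pi)$, where $P$ is self-adjoint. We write $\Pi$ for the orthogonal projection onto the constants, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\mathrm{HS}}$ for the Hilbert--Schmidt norm.

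\begin{lemma}\label{lem:core}
There is a set $V_0$ with $\pi(V\setminus V_0)\le2\sqrt\eps$ such that the operator $D$ of multiplication by $\one_{V_0}$ satisfies
\[
 \|D(P-\Pi)D\|\le24\sqrt\eps,\qquad\|PD\|_{\mathrm{HS}}^2\le4/\rho.
\]
\end{lemma}

\begin{proof}
Grothendieck's factorisation theorem (see \cite{Tr}) says that if $Z$ is a real symmetric matrix and $|f^{\mathsf T}Zg|\le z$ whenever $\|f\|_\infty,\|g\|_\infty\le1$, then there is a probability vector $\mu$ with $|f^{\mathsf T}Zg|\le2z\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}$ for all $f,g$. Apply it to $Z_{uv}=\pi(u)(P_{uv}-\pi(v))$, for which \eqref{eq:pi} allows $z=12\eps$.

Let $V_0$ consist of the vertices $v$ that are not light and have $\mu(v)\le\pi(v)/\sqrt\eps$. Then $\pi(V\setminus V_0)\le\eps+\sqrt\eps$, and the first bound holds because $f^{\mathsf T}Zg=\langle f,(P-\Pi)g\rangle_\pi$. For the second,
\[
 \tr(DP^2D)=\sum_{v\in V_0}\sum_{u\sim v}\frac1{d(v)d(u)}\le\frac{2n}{\bar d}.\qedhere
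\]
\end{proof}

We cannot ask a long walk to stay inside $V_0$. We ask instead that every initial segment spends most of its time there. Put $Q=DPD$ and $R=P-Q$, so that $Q$ records the steps with both ends in $V_0$. A word in $Q$ and $R$ is \emph{admissible} if each non-empty prefix has more letters $Q$ than $R$. Let $M_a$ be the sum of the admissible words of length $a$, with $M_0=I$. Put $\lambda=24\sqrt\eps$ and $\theta=2\sqrt\lambda$.

\begin{lemma}\label{lem:words}
If $\theta\le1/4$ and $a\ge1$, then
\[
 \tr(M_aP^b)\le\frac1{1-\theta}+
 \begin{cases}4\theta^{a-1}/\rho&\text{if }b\ge1,\\ O(2^{-a}/\rho)&\text{if }b=0.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $Q=J+F$, where $J=D\Pi D$ has rank one and norm at most $1$. Since $F=D(I-\Pi)PD$, Lemma~\ref{lem:core} gives $\|F\|\le\lambda$ and $\|F\|_{\mathrm{HS}}^2\le4/\rho$. Any sum of distinct words of length $j$ lies entrywise between $0$ and $P^j$, and so has norm at most $1$. In particular $\|R\|\le1$.

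For a word $u$, let $\tilde u$ be the result of replacing each $Q$ by $F$. Expand every $Q$ in $M_a$ as $J+F$, and group the terms by the first occurrence of $J$. This gives
\[
 M_a=\sum_{|u|<a}\tilde uJB_u+\sum_{|u|=a}\tilde u,
\]
where $u$ runs over admissible words and $B_u$ is the sum of the words $u'$ for which $uQu'$ is admissible of length $a$.

We have $\|B_u\|\le1$ and $\|\tilde u\|\le\lambda^{|u|/2}$. The trace of an operator of rank at most one is bounded by its norm. So the first sum contributes at most $\sum_{j\ge0}2^j\lambda^{j/2}=1/(1-\theta)$ to $\tr(M_aP^b)$.

The second sum has at most $2^{a-1}$ terms. Each begins with $F=DF$ and has at least $\lfloor a/2\rfloor$ further factors $F$. If $b\ge1$, we use the Hilbert--Schmidt norm on the first and last factors to get
\[
 |\tr(\tilde uP^b)|=|\tr(\tilde uP^{b-1}\cdot PD)|\le4\lambda^{\lfloor a/2\rfloor}/\rho,
\]
and the total is at most $4\theta^{a-1}/\rho$. If $b=0$ and $a\ge2$, we use it on two of the factors $F$, for a total of at most $2^{a+1}\lambda^{\lfloor a/2\rfloor-1}/\rho$. This is $O(2^{-a}/\rho)$ as $\lambda\le1/64$. Finally, $\tr M_1=\tr Q=0$.
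\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Put $h=\log m/\log\Delta\ge1$. The third condition in \eqref{eq:cond} says that $1/\rho\le e^{Kh}$ for some constant $K$.

\medskip\noindent\emph{(B) implies (A).}
We may take $\rho$ to be the exact density of $G$. Note that $\theta\to0$. By reversibility, every path in $T$ is mapped to a stationary walk. Call $x\in V(T)$ \emph{good} if every non-empty initial segment of the path from $x$ to the root has more than half of its edges mapped inside $V_0$.

The maximal ergodic inequality says that a stationary sequence of non-negative variables $Z_i$ satisfies $\Prob(\sup_j(Z_1+\dots+Z_j)/j\ge s)\le\E Z_1/s$. Each edge fails to be mapped inside $V_0$ with probability at most $4\sqrt\eps$, so $x$ is good with probability at least $1-8\sqrt\eps$. Therefore $N'=\sum_{x\text{ good}}w(x)\delta_{\phi(x)}$ satisfies
\begin{equation}\label{eq:good}
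 \E\|N-N'\|_1=o(m).
\end{equation}

Suppose that $x$ and $y$ are at distances $a\ge b$ from their lowest common ancestor. If $x$ is good, the first $a$ steps of the path from $x$ to $y$ spell an admissible word. Hence
\[
 \sum_v\frac{\Prob(\phi(x)=\phi(y)=v,\ x\text{ and }y\text{ good})}{\pi(v)}\le\tr(M_aP^b).
\]
Let $q_{a,b}$ be the sum of $w(x)w(y)/m^2$ over the ordered pairs whose two distances are $a$ and $b$, in either order. Then $\sum_{a\ge b}q_{a,b}=1$. The vertex at distance $a$ determines the common ancestor, which has at most $\Delta^{b+1}$ descendants at distance $b+1$. So $q_{a,b}\le2\Delta^{b+1}/m$. Using Lemma~\ref{lem:words}, and $\tr I\le n$ when $a=0$, we obtain
\begin{equation}\label{eq:second}
 \E\sum_v\frac{N'(v)^2}{m^2\pi(v)}\le\frac1{1-\theta}+O\left(\frac{n\Delta}m+\frac\Delta{\rho m}+\Xi\right),
\end{equation}
where
\[
 \Xi=\frac1\rho\sum_{a\ge1}\theta^{a-1}\min\left\{1,\frac{\Delta^{a+1}}m\right\}.
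\]

The first two error terms tend to $0$, and we claim that $\Xi$ does too. It is enough to check this along subsequences on which one of the following cases holds. If $h$ is bounded, then so is $1/\rho$, and $\Xi=O(\Delta^2/m+\theta)=o(1)$. If $h\to\infty$, the terms with $a\ge h/4$ contribute $O(e^{Kh}\theta^{h/4-1})=o(1)$. When $\rho\ge m^{-1/2}$, the other terms contribute $O(m^{1/h-1/4})=o(1)$. When $\rho<m^{-1/2}$, the third condition gives $\Delta\le e^{2K}$. Then $\theta\Delta\to0$, and the other terms contribute $O(1/(\rho m))=o(1)$.

So the right-hand side of \eqref{eq:second} is $1+o(1)$. By Cauchy--Schwarz and \eqref{eq:good},
\[
 \E\|N'/m-\pi\|_1^2\le\E\sum_v\frac{N'(v)^2}{m^2\pi(v)}-\frac2m\E\|N'\|_1+1=o(1).
\]
Thus $\E\|N/m-\pi\|_1\to0$. Lemma~\ref{lem:list} gives $\E\err(G_T)\to0$, and (A) follows from \eqref{eq:err}.

\medskip\noindent\emph{(A) implies (B).}
If (B) fails, then along a subsequence one of the following holds:
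\begin{enumerate}
\item[(i)] $m=O(n\Delta)$;
\item[(ii)] $m\ge n$ and $\log(1/\rho)/h\to\infty$;
\item[(iii)] $m=O(\Delta^2)$ and $\log(1/\rho)=O(h)$.
\end{enumerate}
Build $T$ in breadth-first order, giving each vertex $\Delta-1$ children until there are $m$ edges. Then $\lceil m/(\Delta-1)\rceil$ vertices are parents and at most $\lceil m/(\Delta-1)^2\rceil$ are grandparents. If $\Delta\ge3$, the depth is at most $3h$. Let $U$ be the set of vertices of $G$ that are not the image of a parent. It is independent in $G_T$, so $1\ge\disc(G_T)\ge(|U|/n)^2$. It is therefore enough to find $G$ as in (A) with $\E|U|=\Omega(n)$.

For (i) and (ii), let $\omega\to\infty$ slowly, with $\omega=o(\rho n)$, and put $k=\lceil\omega/\rho\rceil$. By Chernoff's inequality and a union bound, a typical random graph $G_{k,\rho}$ has density $(1+o(1))\rho$ and discrepancy $o(1)$. By \eqref{eq:pi}, only an $o(1)$ proportion of its edges meet a vertex of degree above $2\omega$. Delete those edges. Form $G$ by replacing each vertex with a class of $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ vertices and each edge with a complete bipartite graph. As $n/k\to\infty$, the density is still $(1+o(1))\rho$. The discrepancy is attained on unions of classes, so it is still $o(1)$.

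In case (i), condition on the class of every $\phi(x)$. The images are then independent and uniform within their classes. If a class of size $s$ receives $j$ parents, each of its vertices lies in $U$ with probability $(1-1/s)^j\ge e^{-2j/s}$. There are $O(n)$ parents, so the average of $j/s$ over the vertices of $G$ is bounded. Jensen's inequality gives $\E|U|=\Omega(n)$.

In case (ii) we have $\Delta\ge3$ for large $n$, since $\Delta=2$ would give $h\ge\log n\ge\log(1/\rho)$. The image of $T$ meets at most $(2\omega+1)^{3h}$ classes. If $\omega$ grows slowly enough this is at most $1/\rho=o(k)$, and so $|U|=n-o(n)$.

In case (iii), $h$ is bounded, so $\rho$ is bounded away from both $0$ and $1$. The number $r$ of grandparents is also bounded. Let $G$ be a typical $G_{n,\rho}$, in which any $r$ vertices have $\Omega(n)$ common non-neighbours. Every parent other than the root is mapped to a neighbour of the image of a grandparent, so $|U|=\Omega(n)$.
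\end{proof}

\end{document}
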